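\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\begin{center}
{\Large Threshold Law of the Impact Ionization Rate in ZnS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The threshold behavior of the impact ionization rate is derived for full
Bloch bands, including degenerate levels, exchange and umklapp processes.
At a generic threshold the averaged rate rises as $P(E-E_{th})^a$ with an
integer $a$ and an explicit $P$. For ZnS, symmetry leaves only $a=3$ or
$a=4$ in place of the fitted value $5.183$. In an effective mass model with
warped bands, the threshold of ZnS is shown to lie in the $\{100\}$ planes.
If the three upper conduction bands are uncoupled, $a=3$ and all kinematic
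factors follow in closed form. An electron that starts from an isotropic
first conduction band instead obeys a fourth-power law.
\end{abstract}

\centerline{PACS-No. 72.20.Ht, 72.20.Jv}
\vskip 0.5truecm

Simulations of high-field transport usually represent the impact ionization
rate by a power law $P(E-E_{th})^a$. For ZnS, Reigrotzki et al.~\cite{rsrs}
integrated the golden rule over a pseudopotential band structure with gap
$E_G=3.63$~eV. They found the first ionization events at $3.93$~eV and
fitted the averaged rate with $a=5.183$ and $E_{th}=3.8$~eV. No such formula
described the {\bf k}-resolved rate. Later work improved the bands and the
screening \cite{kfr,ks} and the integration near threshold \cite{hab}, but
the exponents of full-band rates have remained fit parameters.

Analytical laws are known for special bands. Keldysh \cite{kel} obtained
$a=2$ for isotropic parabolic bands. Anderson and Crowell \cite{ac} showed
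that the final particles have equal velocities at threshold. Beattie
\cite{bea} found $a=3$ for anisotropic parabolic bands, and $5/2$ in special
cases. The small overlap of conduction and heavy hole states \cite{burt}
also leads to a cubic law \cite{gks}. Most recently, Afanasiev et
al.~\cite{agz} derived an anisotropic quadratic term and an isotropic cubic
term from a 14-band model, for an electron in the first conduction band and
a threshold independent of direction. These results do not apply to ZnS,
where the ionizing electron belongs to a higher band \cite{rsrs}.

In this paper we first derive the exponent, the prefactor and the
orientation dependence for general bands, adapting van Hove's analysis of
critical points \cite{vh}. We then list the exponents that zincblende
symmetry permits. Finally, we solve the threshold problem for warped bands
of the ZnS type. The derivations are analytical throughout.
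\vskip 0.45truecm

An electron in state 1 and a valence electron in state 2 scatter into the
conduction states 3 and 4. Without spin-orbit coupling, as in
Ref.~\cite{rsrs}, the rate is
\begin{equation}\label{rate}
r(\bk_1,\nu_1)=\frac{2\pi}{\hbar}\sum_{\nu_2\nu_3\nu_4}
\int\frac{d^3k_3\,d^3k_4}{(2\pi)^6}\;w\;\delta(E_1-E_f),
\qquad E_f=E_3+E_4-E_2 ,
\end{equation}
with $\bk_2=\bk_3+\bk_4-\bk_1$ up to a reciprocal lattice vector. Let $T_D$
and $T_E$ be the direct and exchange matrix elements times the crystal
volume. Then
\begin{equation}
w=|T_+|^2+3|T_-|^2,\qquad T_\pm=\tfrac12(T_D\pm T_E).
\end{equation}
This is one half of $2|T_D|^2+2|T_E|^2-2\,{\rm Re}\,T_D^*T_E$, because the
integral meets each final pair twice. With $g(E)$ the density of states per
spin and volume, the averaged rate is given by
\begin{equation}\label{avg}
g(E)R(E)=\sum_{\nu_1}\int\frac{d^3k_1}{(2\pi)^3}\,
\delta(E_1-E)\,r(\bk_1,\nu_1).
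\end{equation}

We allow any Bloch Hamiltonian that is analytic in {\bf k}. The interaction
is static and has the crystal symmetry. Its Fourier components are analytic
near the relevant momentum transfers and bounded there uniformly in the
umklapp vector. Near any wave vector, the bands that emerge from one level
are the eigenvalues of an analytic Hermitian matrix, written in an analytic
basis that respects the little group \cite{kato}. In these bases $T_\pm$ are
analytic tensors, even where the individual bands are not smooth.

Let $E_{min}(\bk)$ be the least value of $E_f$ at $\bk_1=\bk$. The threshold
is
\begin{equation}\label{eth}
E_{th}=\min\{E_\nu(\bk):\,E_\nu(\bk)\ge E_{min}(\bk)\}.
\end{equation}
We call an ionization event with $E_1=E_{th}$ a threshold configuration, and
we make the following assumptions.
\begin{itemize}
\item[(i)] There are finitely many threshold configurations, none with an
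accidental degeneracy, and $g$ is continuous and positive at $E_{th}$.
\item[(ii)] At every minimizer of (\ref{eth}), the gradient $\bv_1$ of the
initial energy, averaged over the level, is nonzero. The final gradient
$\bv$ of Eq.~(\ref{vel}) differs from $0$ and from $\bv_1$.
\item[(iii)] The forms $q_j$ of Eq.~(\ref{q}) are positive for $x\ne0$, and
degenerate levels split at second order in almost every direction.
\end{itemize}
Such a threshold is called regular. These conditions exclude a threshold at
the bottom of a band, continuous families of thresholds as in isotropic
models, and numerical coincidences. We verify them below in two cases.

We first extend the condition of Ref.~\cite{ac} to degenerate levels. Since
$\bv_1\neq0$, equality $E_\nu=E_{min}$ holds at a minimizer of (\ref{eth});
otherwise the energy could be lowered. A threshold configuration therefore
minimizes $E_f$ at fixed $\bk_1$. Let $V_i(\bxi)$ be the first-order change
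of the matrix of level $i$ under a displacement $\bxi$. Displacing $\bk_2$
and $\bk_3$ together by $\bxi$ and by $-\bxi$ gives, for the eigenvalues,
\[
\max V_2(\bxi)\le\min V_3(\bxi),\qquad \max V_3(\bxi)\le\min V_2(\bxi).
\]
All these eigenvalues are thus equal. The same holds with 4 in place of 3,
so there is a vector $\bv$ with
\begin{equation}\label{vel}
V_2(\bxi)=V_3(\bxi)=V_4(\bxi)=\bv\cdot\bxi .
\end{equation}
In particular, $E_{min}(\bk_1+\bxi)\le E_{th}+\bv\cdot\bxi+O(\xi^2)$.

No eigenvalue $\mu$ of $V_1(\bxi)$ can satisfy $\bv\cdot\bxi<\mu<0$, since a
small step along $\bxi$ would then reach a state below $E_{th}$ and above
$E_{min}$. The little group leaves $\bv_1$ fixed, so
$V_1(\bv_1)=|\bv_1|^2$ by (i) and Schur's lemma. By adding a multiple of
$\bv_1$ to $\bxi$, we can shift any eigenvalue $\mu$ to just below zero.
This gives $\bv\cdot\bxi\ge\lambda\mu$ with
$\lambda=\bv\cdot\bv_1/|\bv_1|^2$, and reversing $\bxi$ gives equality. As
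$\bv\ne0$, we have $\lambda\ne0$ and all eigenvalues coincide. The choice
$\bxi=-\bv_1$ shows $\lambda\le1$. With (ii),
\begin{equation}\label{lam}
V_1(\bxi)=\bv_1\cdot\bxi,\qquad \bv=\lambda\bv_1,\qquad\lambda<1 .
\end{equation}
Hence no level that splits linearly in {\bf k} can take part in a threshold
configuration.

Near such a configuration, let $x_0$ be the component of $\delta\bk_1$ along
$\bv_1$. Let $x\in\mathbb R^8$ collect the other components of
$(\delta\bk_1,\delta\bk_3,\delta\bk_4)$. The index $j$ labels a choice of one
branch in each of the four levels. At $x_0=0$, denote the second-order
changes of $E_1$ and $E_f$ by $\mu_j(x)$ and $\phi_j(x)$, and put
\begin{equation}\label{q}
q_j(x)=\phi_j(x)-\lambda\mu_j(x).
\end{equation}
These functions are homogeneous of degree two. They are polynomials if the
levels are nondegenerate.

Set $n=0$ if the pair of tensors $T_\pm$ is nonzero at threshold. Set $n=1$
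if it vanishes there but has a nonzero term linear in $x$. Let $w_j(x)$ be
the value of $w$ formed from this leading term and from the eigenvectors of
the second-order matrices. We show that, as
$\varepsilon=E-E_{th}\downarrow0$, each threshold configuration contributes
\begin{equation}\label{law}
R(E)=P\,\varepsilon^{3+n}\,[1+o(1)],\qquad
P=\frac{(1-\lambda)^{3+n}}{(2\pi)^8\hbar\,g(E_{th})|\bv_1|}
\sum_j\int_{|\omega|=1}\frac{w_j(\omega)\,d\omega}{2\,q_j(\omega)^{4+n}} .
\end{equation}

By compactness, only neighborhoods of the threshold configurations
contribute to (\ref{avg}) for small $\varepsilon$. There, energy
conservation and $\lambda\ne1$ imply $x_0=O(|x|^2)$. We therefore put
$x=\rho\omega$ and $x_0=\rho^2\zeta$, with $|\omega|=1$ and $\zeta$ bounded.
The volume element is $\rho^9d\rho\,d\zeta\,d\omega$, and
\begin{align*}
E_1-E_{th}&=\rho^2\left[\,|\bv_1|\zeta+\mu_j(\omega)+O(\rho)\right],\\
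E_f-E_{th}&=\rho^2\left[\lambda|\bv_1|\zeta+\phi_j(\omega)+O(\rho)\right].
\end{align*}
The brackets are sums of ordered eigenvalues of Hermitian matrices that are
analytic in $\rho$ and $\zeta$. By Weyl's inequality, the remainders have
Lipschitz constants $O(1)$ in $\rho$ and $O(\rho)$ in $\zeta$, uniformly in
$\omega$.

The function $\delta(E_1-E_f)$ thus fixes a unique $\zeta$ and supplies the
factor $1/[\rho^2(1-\lambda)|\bv_1|]$. At this $\zeta$,
\[
E_1-E_{th}=\rho^2\left[\frac{q_j(\omega)}{1-\lambda}+O(\rho)\right],
\]
again with a Lipschitz remainder. Hence $\delta(E_1-E)$ fixes
$\rho^2=(1-\lambda)\varepsilon/q_j$ and supplies the factor
$(1-\lambda)/(2\rho q_j)$. Both factors and this value of $\rho^2$ hold up
to relative errors $O(\rho)$. The ratio $w/\rho^{2n}$ is bounded. By (iii)
the eigenvectors converge for almost every $\omega$, so this ratio tends to
$w_j(\omega)$. Dominated convergence now yields (\ref{law}).

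The eigenvectors form a basis, so the $w_j$ do not all vanish and $P>0$. The
contributions of the threshold configurations add. If both the constant and
the linear term of $T_\pm$ vanish, the same estimate gives
$R=O(\varepsilon^5)$.

For nondegenerate levels, $q=\frac12x^{\rm T}Hx$. The angular integral in
(\ref{law}) equals $\int w\,e^{-q}d^8x/(3+n)!$, so that
\begin{equation}\label{gauss}
P=\frac{(1-\lambda)^{3+n}\,\langle w\rangle}
{16\pi^4(3+n)!\,\hbar\,g(E_{th})|\bv_1|\sqrt{\det H}} .
\end{equation}
For $n=0$, $\langle w\rangle$ is the threshold value $w_0$. For $n=1$ and
$T_\pm\simeq\tau_\pm\cdot x$, it is
\begin{equation}\label{wone}
\langle w\rangle=\tau_+^\dagger H^{-1}\tau_++3\,\tau_-^\dagger H^{-1}\tau_- .
\end{equation}

In this case the corrections can also be described. The set $E_1=E_f$ is an
analytic manifold of dimension eight, on which $E_1$ has a nondegenerate
minimum. The analytic Morse lemma gives coordinates $X$ with
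$E_1-E_{th}=|X|^2$. Then $gR$ is $\varepsilon^3/2$ times the integral over
$\omega$ of an analytic function of $X=\sqrt\varepsilon\,\omega$. Odd orders
cancel, so $gR/\varepsilon^{3+n}$ is a convergent power series in
$\varepsilon$. No fractional power or logarithm occurs.

The same lemma, applied to the six variables of (\ref{rate}) at fixed
$\bk_1=\bk$, gives the orientation dependence. With
$\eta=E_\nu(\bk)-E_{min}(\bk)$,
\begin{equation}\label{rk}
r(\bk,\nu)=\frac{\theta(\eta)\,\eta^2}{8\pi^2\hbar\sqrt{\det H_f(\bk)}}\,
\left[\,w(\bk)+\eta\,u(\bk,\eta)\right].
\end{equation}
Here $H_f(\bk)$ is the Hessian of $E_f$ and $w(\bk)$ the value of $w$ at the
minimizing final state, and $u$ is analytic. For $n=1$, $w(\bk)$ vanishes at
threshold. The threshold value of $u$ is then one third of (\ref{wone}),
with $H_f$ in place of $H$ and $\tau_\pm$ restricted to $\delta\bk_1=0$.

On the energy shell, to leading order,
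\[
\eta=(1-\lambda)\varepsilon-\min_{\delta\bk_3,\delta\bk_4}q .
\]
The ionizing states therefore fill elliptical spots with area proportional
to $\varepsilon$, and $r$ falls to zero at the rim of each spot. Even for a
constant matrix element, $r$ cannot be fitted by a function of the energy
alone.
\vskip 0.45truecm

In ZnS the final particles share only about $0.3$~eV at threshold
\cite{rsrs}, while the satellite valleys lie more than $1$~eV above the
conduction band minimum \cite{ks}. Both final electrons are therefore in the
central valley, which we take to be strictly convex in this range.
Equation~(\ref{vel}) then forces $\bk_3=\bk_4$.

An operation that fixes $\bk_1$ fixes $\bv_1$ and hence $\bv$. It therefore
fixes $\bk_3$, $\bk_4$ and $\bk_2$ as well. The two final electrons carry
the same real one-dimensional representation of this little group, and its
square is the identity. So symmetry allows $n=0$ exactly when the product of
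the representations of levels 1 and 2 contains the identity. It allows a
linear term exactly when this product contains a component of a vector.
Antiunitary operations add no zeros. Their squares belong to the unitary
group, so they act on the invariant tensors as a complex conjugation.

Since $\bv_1\ne0$, the little group is one of the following.
\begin{itemize}
\item It is trivial at a general point, including a general point of a
$\{100\}$ plane. Then $n=0$.
\item It has order two on a $\{110\}$ mirror plane, which includes the line
$\Sigma$, and on the line $X$--$W$. Equal parities of levels 1 and 2 give
$n=0$. Opposite parities give $n=1$, since a vector has an odd component.
\item It is $C_{2v}$ on $\Delta$, where the top valence level
$\Delta_3+\Delta_4$ transforms like a transverse vector. An initial level
$\Delta_3+\Delta_4$ gives $n=0$. An initial level $\Delta_1$ or $\Delta_2$
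gives $n=1$.
\item It is $C_{3v}$ on $\Lambda$. The top valence level $\Lambda_3$ splits
linearly off this line, so (\ref{vel}) excludes a threshold there.
\end{itemize}
Here and below we assume that a coefficient allowed by symmetry does not
vanish accidentally. It follows that \emph{a regular threshold of ZnS has
$a=3$ or $a=4$}, whatever the pseudopotential and the screening function.
The value $5.183$ describes an average over a finite energy range and is not
a threshold exponent.

To decide between the two values, we locate the threshold in an effective
mass model. Write $\bK=\bk_1$, $\bp=-\bk_2$ and $\bs=(\bk_3-\bk_4)/2$. The
kinetic energy in the central valley is $2bk^2$, with $b=\hbar^2/4m_c$. The
hole energy $h(\bp)$ is the lowest eigenvalue of the matrix of Dresselhaus,
Kip and Kittel \cite{dkk},
\begin{equation}\label{dkk}
Mp^2+N\,\bp\bp^{\rm T}-d\;{\rm diag}(p_x^2,p_y^2,p_z^2),
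\qquad \ell=L-M,\quad d=N-\ell .
\end{equation}
We assume $h>0$, $\ell>0$, $d>0$ and
\begin{equation}\label{crit}
b+L<N^2/\ell .
\end{equation}
In units of $\hbar^2/2m_0$, we have $L=\gamma_1+4\gamma_2$,
$M=\gamma_1-2\gamma_2$ and $N=6\gamma_3$. Lawaetz's values for ZnS
\cite{law} are $\gamma_1=2.54$, $\gamma_2=0.75$, $\gamma_3=1.09$ and
$m_c=0.28\,m_0$. They satisfy all four conditions, and (\ref{crit}) reads
$7.33<9.50$.

The ionizing electron comes from the upper triplet $\Gamma_{15}$ at
$E_0>E_G$; Ref.~\cite{ks} gives $E_0\approx4.6$~eV. Its lowest branch is
$E_0+h'(\bK)$, where $h'$ is defined by (\ref{dkk}) with parameters
$L',M',N'$. We assume only $L'<0$, so that a band descends along $\Delta$,
and $d'=N'-L'+M'>0$.

Consider the homogeneous function
\begin{equation}\label{qt}
Q_t=b|\bK-\bp|^2+4bs^2+h(\bp)+t\,h'(\bK).
\end{equation}
For $t\ge0$, every event with $E_1\ge E_f$ satisfies
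$(1+t)E_1\ge E_G+tE_0+Q_t$. The function $Q_0$ is positive on the unit
sphere, and $Q_t$ takes negative values for large $t$. From now on, let $t>0$
be the largest value for which $Q_t\ge0$. Then $Q_t$ has nontrivial zeros. At
such a zero $h'(\bK)<0$, so it can be rescaled to conserve energy.
Consequently
\begin{equation}\label{ethm}
E_{th}=\frac{E_G+tE_0}{1+t},\qquad\lambda=-t,
\end{equation}
and the threshold configurations are exactly these rescaled zeros.

We claim that $\bp$ lies in a $\{100\}$ plane. For $k_x\ge k_y\ge k_z>0$,
define $\tilde\bk=(k_x,(k_y^2+k_z^2)^{1/2},0)$. We first show that
\begin{equation}\label{merge}
h(\tilde\bk)<h(\bk),\qquad h'(\tilde\bk)\le h'(\bk).
\end{equation}
Let $\be$ be a lowest unit eigenvector of (\ref{dkk}) at $\bk$. Put
$\sigma=\bk\cdot\be$ and $m=h-Mk^2=N\sigma^2-d\sum_ik_i^2e_i^2$. The
eigenvalue equation is
\[
(m+dk_i^2)\,e_i=N\sigma k_i ,
\]
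and the trial vector $(k_y,-k_x,0)$ gives
\begin{equation}\label{trial}
m\le-\frac{2d\,k_x^2k_y^2}{k_x^2+k_y^2}\le-dk_y^2 .
\end{equation}
If $m=-dk_y^2$, then $k_x=k_y<\tilde k_y$, and the first bound in
(\ref{trial}) at $\tilde\bk$ gives a strictly smaller value of $m$.

If $m<-dk_y^2$, the eigenvalue equation shows that $c=k_ye_yk_ze_z\ge0$.
By the Schwarz inequality there is a unit vector $\tilde\be$ with
$\tilde e_x=e_x$ and $\tilde k_y\tilde e_y=k_ye_y+k_ze_z$. As a trial vector
at $\tilde\bk$, it has the same $\sigma$ and lowers $m$ by $2dc$. So far the
sign of $N$ was not used, so the argument also covers $h'$. For $N>0$,
$\sigma=0$ would force $e_y=e_z=0$ and hence $\sigma=\pm k_x$, a
contradiction. Thus $c>0$, which proves (\ref{merge}).

Both $h$ and $h'$ are invariant under permutations and sign changes of the
components. At a zero of $Q_t$ we may therefore order the components of both
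$\bp$ and $\bK$ as $k_x\ge k_y\ge k_z\ge0$, since this does not increase
$|\bK-\bp|$. Passing to $\tilde\bp$ and $\tilde\bK$ does not increase this
distance either. If $p_z>0$, Eq.~(\ref{merge}) would then make $Q_t$
negative. This proves the claim.

Next, $\bp$ cannot lie on $\Delta$. If it were along the $z$ axis, $\bv$,
$\bk_3$ and $\bK$ would be along that axis too. A displacement $\delta p_x$
at fixed $\bK$ would change $E_f$ by $(b+L-N^2/\ell)\,\delta p_x^2$ to second
order. This is negative by (\ref{crit}).

The only symmetry line left in the plane is $\Sigma$, where again
$\bK\parallel\bp$. There the eigenvalues of (\ref{dkk}), divided by $p^2$,
are $M-d/2$ for the odd state, and $M$ and $M+N-d/2$ for the even states.
The hole is therefore odd. The initial electron is odd for $N'>0$ and even
for $N'<0$. The case $N'=0$ does not give a threshold on $\Sigma$, as shown
next. Hence \emph{in this model a regular threshold has $a=3$, unless $N'<0$
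and it lies on $\Sigma$, in which case $a=4$.}

For $N'=0$ the problem can be solved completely. The triplet then consists
of the sheet $E_0+L'K_z^2+M'(K_x^2+K_y^2)$ and its two cubic images, with
$M'>L'$. Take this sheet as the initial band. Since $Q_t$ is bounded below,
$b+tL'>0$. The minimum over $\bK$ is at
\begin{equation}\label{K}
K_{x,y}=\frac{b\,p_{x,y}}{b+tM'},\qquad K_z=\frac{b\,p_z}{b+tL'} .
\end{equation}
With ${\bf f}$ the deviation of $\bK$ from this value,
\begin{equation}\label{red}
Q_t=(b+tM')(f_x^2+f_y^2)+(b+tL')f_z^2+4bs^2+\Phi(\bp).
\end{equation}
Here $\Phi$ is the lowest eigenvalue of (\ref{dkk}) with $Mp^2$ replaced by
$W=A(p_x^2+p_y^2)+Cp_z^2$, where
\[
A=M+\frac{btM'}{b+tM'}\;>\;C=M+\frac{btL'}{b+tL'} .
\]
On the $z$ axis $\Phi=Cp_z^2$. There is no zero on $\Delta$, so $C>0$.

At a zero of $Q_t$ the chosen sheet must be the lowest one, so $p_z\ne0$.
We may therefore take $p_y=0$. One eigenvalue is then $W>0$. The remaining
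$2\times2$ block has trace $2W+\ell p^2>0$ and determinant
\[
(\alpha p_x^2-\beta p_z^2)^2+
\left\{\left[\sqrt{(A+\ell)(C+\ell)}+\sqrt{AC}\right]^2-N^2\right\}p_x^2p_z^2 ,
\]
where $\alpha=\sqrt{A(A+\ell)}$ and $\beta=\sqrt{C(C+\ell)}$. This is
nonnegative and has a nontrivial zero exactly when the brace vanishes. (A
criterion of this form is familiar from strong ellipticity in plane
elasticity \cite{kst}.) For smaller $t$, $Q_t$ is strictly positive. Hence
$t$ is the smallest positive root of
\begin{equation}\label{root}
\sqrt{(A+\ell)(C+\ell)}+\sqrt{AC}=N,
\end{equation}
and the direction of the hole is given by
\[
\hat p_x^2=\frac{\beta}{\alpha+\beta},\qquad
\hat p_z^2=\frac{\alpha}{\alpha+\beta}.
\]
Its length $p_0$ follows from (\ref{K}) and
$L'K_z^2+M'K_x^2=E_{th}-E_0$.

As $0<\beta<\alpha$, we have $0<|p_x|<|p_z|$ and $0<|K_x|<|K_z|$. All levels
are nondegenerate, and the little group is trivial. Three sheets, two planes
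per sheet and four choices of sign give 24 threshold configurations.
Condition (ii) holds because $\lambda=-t$ and $\bv_1\cdot\bK=2(E_{th}-E_0)\ne0$.

To check (iii), let $\delta p_\perp$ be the displacement in the plane
perpendicular to $\bp$. To second order,
$\Phi=\kappa_1\delta p_\perp^2+\kappa_2\delta p_y^2$. Dividing the
determinant by the trace gives $\kappa_1$, and second-order perturbation
theory in $p_y$ gives $\kappa_2$:
\begin{equation}\label{kap}
\kappa_1=\frac{4\alpha\beta}{2W_0+\ell},\qquad
\kappa_2=A-\frac{N^2\sigma_0^2}{W_0},\qquad
\sigma_0^2=\frac{W_0-2d\,\hat p_x^2\hat p_z^2}{2W_0+\ell}.
\end{equation}
Here $W_0=A\hat p_x^2+C\hat p_z^2$ and $\sigma_0=\hat\bp\cdot\be$, with $\be$
the unit null vector of the block. The last formula follows because
$\be\be^{\rm T}$ equals the identity minus the block divided by its trace.

Clearly $\kappa_1>0$. The $x$ component of the eigenvalue equation and the
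condition $\partial\Phi/\partial p_x=0$ read
\[
(W_0-d\hat p_x^2)\,e_x=-N\sigma_0\hat p_x,\qquad
(A-de_x^2)\,\hat p_x=-N\sigma_0e_x .
\]
The block is not diagonal, so $e_x\ne0$. Multiplying the two equations and
using $W_0\ge A\hat p_x^2$ gives
\[
AW_0-N^2\sigma_0^2=d\,(A\hat p_x^2+W_0e_x^2-d\hat p_x^2e_x^2)
\ge d\,(2A-d)\,\hat p_x^2e_x^2 .
\]
By (\ref{root}) and the inequality of the means, $N\le A+C+\ell$. Thus
$d<2A$ and $\kappa_2>0$. The Hessian of $Q_t$ vanishes only along the ray
through the configuration. This ray is transverse to the hyperplane $x_0=0$,
so (iii) holds.

It remains to evaluate (\ref{gauss}). The change of variables from
$(\bk_1,\bk_3,\bk_4)$ to $({\bf f},\bp,\bs)$ has unit Jacobian. We use
\[
\frac{(2\pi)^4}{|\bv_1|\sqrt{\det H}}
=\int d^8x\,dx_0\;\delta(\bv_1\cdot\delta\bk_1)\,e^{-q},
\]
with $q$ the second-order part of (\ref{red}). The integral along the ray
gives $p_0/[2(E_0-E_{th})]$, and the other eight integrals are Gaussian.
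Summing over the 24 configurations, we obtain
$R=P\,(E-E_{th})^3[1+o(1)]$ with
\begin{equation}\label{final}
P=\frac{(1+t)^3\,p_0\,w_0}
{1024\,\pi^4\hbar\,g(E_{th})\,(E_0-E_{th})\,(b+tM')
\sqrt{b^3(b+tL')\,\kappa_1\kappa_2}} .
\end{equation}
Equations (\ref{ethm}), (\ref{root}) and (\ref{final}) determine all three
constants of the power law. Apart from the masses, they need only $E_G$,
$E_0$, the density of states of the crystal at $E_{th}$, and one matrix
element. The minima are nondegenerate, so by the implicit function theorem
the cubic law persists for small $N'$ and weak nonparabolicity.

The exponent 4 is realized with the same holes if the ionizing electron
belongs to the central valley itself. Let this band be isotropic with a
positive Hessian, not necessarily parabolic, and let it reach threshold.
Condition (\ref{crit}) is not needed here. A rigid rotation of all momenta
changes only $h$, so at threshold $\bp$ points in a direction that minimizes
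$h/p^2$. By (\ref{merge}) this direction lies in a $\{100\}$ plane, where
\[
2h/p^2=L+M-(\ell^2\cos^22\vartheta+N^2\sin^22\vartheta)^{1/2}
\]
at an angle $\vartheta$ from a cube axis. Since $N>\ell$, the minimum is on
$\Sigma$. By (\ref{vel}) all momenta are then parallel, with
$K=2k_3+p$. Convexity gives $0<|\bv|<|\bv_1|$ and makes the longitudinal and
$\bs$-dependent parts of $q$ positive. Each of the two transverse directions
contributes
\[
\frac{|\bv|}{2}\left[\frac{(\delta K-\delta p)^2}{2k_3}
+\frac{\delta p^2}{p}-\frac{\delta K^2}{K}\right]+\kappa\,\delta p^2 ,
\]
with $\kappa=(N^2-\ell^2)/N$ in the plane and $\kappa=d/2$ normal to it. The
bracket is nonnegative by the Schwarz inequality, and it is positive if
$\delta p=0\ne\delta K$. The threshold is therefore regular. The hole is odd
and all conduction states are even, so \emph{the averaged rate rises as
$(E-E_{th})^4$.}

This is the geometry of Ref.~\cite{agz} without spin-orbit coupling. The
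quadratic term found there vanishes along $[110]$, in agreement with
(\ref{rk}). Warping, however, makes $[110]$ the direction of lowest
threshold. Once the threshold is allowed to depend on direction, neither a
quadratic nor a cubic term survives in the average.
\vskip 0.45truecm

Our results concern the golden-rule rate (\ref{rate}). They omit spin-orbit
coupling, which relaxes the parity rule, as well as phonon assistance, field
broadening and the Coulomb interaction among the three final carriers. The
laws are asymptotic and do not replace a numerical integration several eV
above threshold. The restriction to $a=3$ or $4$ holds for full bands at a
regular threshold. The location of the threshold and the formula
(\ref{final}) are exact only within the effective mass model. We have not
evaluated $L'$, $M'$, $N'$ or $w_0$ for a pseudopotential of ZnS.

For a given band structure, this evaluation requires only the minimization
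(\ref{eth}) and the local data in (\ref{law}). It would fix the onset of the
rate in transport simulations, in the energy range where a grid in {\bf k}
space contains the fewest ionizing states.

\begin{thebibliography}{99}
\bibitem{rsrs} M. Reigrotzki, M. Stobbe, R. Redmer, and W. Schattke,
arXiv:cond-mat/9504116 (1995).
\bibitem{kfr} A. Kuligk, N. Fitzer, and R. Redmer, Phys. Rev. B {\bf 71},
085201 (2005).
\bibitem{ks} T. Kotani and M. van Schilfgaarde, Phys. Rev. B {\bf 81},
125201 (2010); band energies from Table I of arXiv:0812.2923.
\bibitem{hab} D. Harrison, R. A. Abram, and S. Brand, J. Appl. Phys.
{\bf 85}, 8178 (1999); {\bf 85}, 8186 (1999).
\bibitem{kel} L. V. Keldysh, Sov. Phys. JETP {\bf 10}, 509 (1960).
\bibitem{ac} C. L. Anderson and C. R. Crowell, Phys. Rev. B {\bf 5}, 2267
(1972).
\bibitem{bea} A. R. Beattie, Semicond. Sci. Technol. {\bf 3}, 48 (1988).
\bibitem{burt} M. G. Burt, S. Brand, C. Smith, and R. A. Abram, J. Phys. C
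{\bf 17}, 6385 (1984).
\bibitem{gks} B. Gelmont, K.-S. Kim, and M. Shur, Phys. Rev. Lett.
{\bf 69}, 1280 (1992).
\bibitem{agz} A. N. Afanasiev, A. A. Greshnov, and G. G. Zegrya,
arXiv:1704.02200 (2017); Semiconductors {\bf 58}, No.~11 (2024),
arXiv:2112.05021.
\bibitem{vh} L. van Hove, Phys. Rev. {\bf 89}, 1189 (1953).
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chaps. II and VII.
\bibitem{dkk} G. Dresselhaus, A. F. Kip, and C. Kittel, Phys. Rev. {\bf 98},
368 (1955).
\bibitem{law} P. Lawaetz, Phys. Rev. B {\bf 4}, 3460 (1971).
\bibitem{kst} J. K. Knowles and E. Sternberg, Arch. Ration. Mech. Anal.
{\bf 63}, 321 (1976).
\end{thebibliography}

\end{document}
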